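# Positivity, S-duality and uniqueness of chiral correlators in $SU(2)$ $\mathcal N=2$ superconformal QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 2- and 3-point functions of chiral primaries in $SU(2)$ $\mathcal N=2$ superconformal QCD obey a semi-infinite Toda chain. Its first entry is normally taken from localization, with the full instanton sum. We study which boundary conditions can replace this input. We find the general positive solution, and show that positivity, S-duality and any finite number of instanton sectors leave infinitely many solutions. We then prove that an S-duality invariant solution of regular growth is fixed by its behavior at large charge, with an error as large as $o(\sqrt n)$ in a quantity of size $n^2$. Hence at most one solution has, uniformly in the coupling, the large-charge behavior previously derived for the gauge theory, which involves only the one-loop determinant. We also obtain exact sum rules for 3-point functions.

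## Introduction

Supersymmetry can turn the coupling dependence of protected observables into a system of differential equations. Solving the theory then requires boundary conditions that single out the physical solution. In certain two-dimensional models, positivity and weak-coupling data suffice to do this for the $tt^*$ equations [1].

The simplest four-dimensional example with non-trivial coupling dependence is $SU(2)$ $\mathcal N=2$ super-Yang-Mills theory with four fundamental hypermultiplets (SCQCD). Baggio, Niarchos and Papadodimas [2,3] reduced its $tt^*$ equations [4] to a Toda chain for the chiral 2-point functions $g_{2n}$. They solved the chain recursively, taking $g_2$ from the $S^4$ partition function [5,6]. They left two questions open: what is the general positive solution, and do positivity and weak-coupling data select a unique one?

Later work expressed $g_{2n}$ as a ratio of determinants [7] and found its behavior at large $n$. This was done at fixed coupling by effective field theory and S-duality [8,9], and in a double-scaling limit by matrix models [10,11]. Exponentially small terms were computed in [12], and instanton effects were analyzed in [13]. These works derive asymptotic expansions of the localization solution. To our knowledge, neither the two questions above nor whether the expansions determine the solution have been settled.

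In this note we answer both questions and give a boundary condition that implies uniqueness.

1. The positive solutions are exactly those built from unramified holomorphic curves in Hilbert space (Theorem 1).
2. Weak-coupling data do not select one, even with S-duality and finitely many instanton sectors included (Theorem 2).
3. Large-charge data do (Theorem 3, our main result). The first two orders at large $n$ fix every $g_{2n}$ at every coupling, including all instanton corrections.

Theorem 3 is an unconditional statement about the $tt^*$ equations. To identify the solution it selects with SCQCD, one needs the asymptotics of [8,9,11,12] to hold uniformly in the coupling. We do not prove this uniformity, but we check it against an exact sum rule.

## $SU(2)$ $\mathcal N=2$ SCQCD

The chiral ring is generated by $\phi_2\propto{\rm Tr}\,\varphi^2$. With $\phi_{2n}=\phi_2^n$, its data are the coefficients

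$$\langle\phi_{2n}(x)\,\overline\phi_{2n}(0)\rangle=\frac{g_{2n}}{|x|^{4n}},\qquad g_0=1 .$$

The 3-point coefficients of unit-normalized operators are $\hat C_{2m\,2n\,\overline{2m+2n}}=\sqrt{g_{2m+2n}/(g_{2m}g_{2n})}$.

We work with the infrared coupling $\sigma=x+iy$ in the upper half-plane $\mathbb H$. It is related to the Lagrangian coupling by $e^{2\pi i\tau}=\vartheta_2^4(\sigma)/\vartheta_3^4(\sigma)$. A sector with $k$ instantons and $l$ anti-instantons is of order $e^{-\pi(k+l)y}$. Writing $\partial=\partial_\sigma$ and normalizing $\phi_2$ accordingly, the $tt^*$ equations are

$$\partial\bar\partial\log g_{2n}=\frac{g_{2n+2}}{g_{2n}}-\frac{g_{2n}}{g_{2n-2}}-g_2,\qquad n\ge1 .\tag{1}$$

A *positive solution* is a sequence of smooth functions $g_{2n}>0$ on $\mathbb H$ obeying (1). In terms of

$$R_n=4y^2\,\frac{g_{2n}}{g_{2n-2}},\qquad R_0=0,\qquad \Delta=4y^2\partial\bar\partial ,$$

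the equations become

$$\Delta\log R_n=R_{n+1}-2R_n+R_{n-1}-2,\qquad n\ge 1.\tag{2}$$

S-duality [14] says that the $R_n$ are invariant under $PSL(2,\mathbb Z)$. We call a positive solution *global* if each $R_n$ is invariant and each $\log R_n$ is bounded. The simplest examples are $R_n=n(n+s-1)$ with $s>0$. The case $s=3/2$ is $SU(2)$ $\mathcal N=4$ super-Yang-Mills theory.

We use the following known facts about SCQCD.

- One has $g_2=\partial\bar\partial\log Z$, where $Z$ is the $S^4$ partition function, defined up to Kähler transformations [5].
- In a suitable Kähler frame, $Z$ is the $c=25$ Liouville 4-point function of primaries of dimension $(1,1)$, written as a density in $\sigma$ [15]. By crossing symmetry, $y^2Z$ is modular invariant.
- In this frame $Z\propto y^{-3/2}(1+O(1/y))$ as $y\to\infty$, and the expansion can be differentiated [6]. Hence $R_n\to n(n+\frac12)$, and SCQCD is a global solution.

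**Averages.** Let $\mathcal F$ be the standard fundamental domain. For real invariant functions write

$$\int h\equiv\frac3\pi\int_{\mathcal F}h\,\frac{dx\,dy}{y^2},\qquad (h,h')=\int hh',\qquad \|h\|^2=(h,h).$$

The operator $B=-\Delta$ is essentially self-adjoint. A smooth $h$ with $h,\Delta h\in L^2$ therefore lies in its domain and satisfies $\int\Delta h=0$. The modular surface has no exceptional eigenvalues [16], so

$$B\ge\tfrac14\quad\text{on functions of zero average.}\tag{3}$$

Averaging (2) gives, for every global solution,

$$\int R_n=n(n+s-1),\qquad s\equiv\int R_1 .\tag{4}$$

For SCQCD we have $R_1=2+\Delta\log(y^2Z)$ with $\log(y^2Z)\in L^2$, so $s=2$.

## Positive solutions

For a smooth function $Z$, set $D_0=1$ and $D_n=\det(\partial^k\bar\partial^lZ)_{0\le k,l<n}$. Jacobi's identity for minors reads

$$D_n\,\partial\bar\partial D_n-\partial D_n\,\bar\partial D_n=D_{n+1}D_{n-1}.\tag{5}$$

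Call a holomorphic map $\psi:\mathbb H\to\ell^2$ *unramified* if $\psi,\partial\psi,\partial^2\psi,\dots$ are linearly independent at every point.

**Theorem 1 (general solution).** *The positive solutions of (1) are exactly*

$$g_{2n}=\frac{D_{n+1}}{Z\,D_n},\qquad Z=\|\psi\|^2_{\ell^2},\qquad\psi\ \text{unramified}.\tag{6}$$

*In particular, every smooth positive solution is real analytic.*

The determinant formula is that of [7]. For metrics assumed to be real analytic, the passage to $\psi$ is Calabi's construction [17]. Here analyticity follows from positivity, in the manner of Bernstein's theorem on absolutely monotone functions.

*Proof.* If $\psi$ is unramified, the $D_n$ are positive Gram determinants, and (5) gives (1).

Conversely, take a positive solution and solve $\partial\bar\partial\log Z=g_2$ on $\mathbb H$ with $Z>0$. Induction with (1) and (5) gives $D_{n+1}=Zg_{2n}D_n>0$. The matrix $(\partial^k\bar\partial^lZ)$ is therefore positive definite at every point. A holomorphic change of coordinate acts on it by an invertible triangular congruence, so we may pass to a coordinate $z$ on the unit disc.

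Put $Z_{kl}=\partial_z^k\partial_{\bar z}^lZ/(k!\,l!)$. Let $m_k(r)\ge0$ be the mean of $(\partial_z\partial_{\bar z})^kZ$ over a circle of radius $r$ about $z_0$. Green's formula gives

$$m_k(r)=m_k(0)+4\int_0^r t\,\log(r/t)\,m_{k+1}(t)\,dt .$$

Iterating and dropping the non-negative remainder yields $\sum_k r^{2k}Z_{kk}(z_0)\le m_0(r)$. By positive definiteness,

$$|Z_{kl}(z_0)|\le\sqrt{Z_{kk}(z_0)Z_{ll}(z_0)}\le m_0(r)\,r^{-k-l}.$$

The bound is locally uniform in $z_0$, so $Z$ is real analytic. At $z_0=0$ it holds for every $r<1$. The Taylor series at the origin thus converges on the whole disc, and equals $Z$ there.

By Cholesky factorization, $Z_{kl}(0)$ is the Gram matrix of vectors $c_k\in\ell^2$. These satisfy $\|c_k\|^2\le m_0(r)r^{-2k}$. Hence $\psi=\sum_kc_kz^k$ is holomorphic on the disc, and $\|\psi\|^2=Z$. It is unramified because all $D_n>0$. ∎

**Theorem 2 (weak-coupling data are insufficient).** *Let $R_n$ be the SCQCD solution. Below, $y\to\infty$ at fixed $n$, and the exponent $p$ may depend on $n$.*

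*(a) For every integer $N\ge1$ there is a one-parameter family of global solutions with $R'_n-R_n=O(y^pe^{-4\pi Ny})$. They agree with SCQCD to all loop orders in every sector with $k+l<4N$.*

*(b) There is a one-parameter family of global solutions with $s=2$ and $R'_n-R_n=O(y^pe^{-2\pi y/3})$. They share the full perturbation series of SCQCD, and also the area of its conformal manifold.*

*Proof.* By the proof of Theorem 1, the SCQCD partition function is $Z=\|\psi\|^2$ with $\psi$ unramified. Let $j$ be Klein's invariant and $\eta$ Dedekind's function. For $\epsilon>0$ take

$$\text{(a)}\quad\psi'=(\sqrt\epsilon\,\psi,\ j^N\psi),\qquad Z'=(\epsilon+|j|^{2N})\,Z ,$$

$$\text{(b)}\quad\psi'=(\psi,\ \sqrt\epsilon\,\eta^4),\qquad Z'=Z+\epsilon|\eta|^8 .$$

Both maps are unramified, because their first components are. In both cases $Z'/Z$ is modular invariant. Hence $R_1'$ is invariant, and by (2) so is every $R'_n$.

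The ratio $R_n=4y^2D_{n+1}D_{n-1}/D_n^2$ is unchanged by Kähler transformations. In case (a) we may therefore replace $Z'$ at large $y$ by $Z(1+\epsilon|j|^{-2N})$. The change in $Z$, and in each of its derivatives, is then $O(e^{-4\pi Ny})$ in case (a) and $O(e^{-2\pi y/3})$ in case (b). The derivatives of $Z$ are bounded at large $y$, and each $D_n$ is bounded below by a power of $y$. This gives the stated estimates, and with them the boundedness of $\log R_n'$.

In case (a),

$$R'_1-R_1=\frac{4y^2\epsilon N^2|j^{N-1}\partial j|^2}{(\epsilon+|j|^{2N})^2},$$

whose leading term at large $y$ determines $\epsilon$. In case (b), $\log(Z'/Z)$ is bounded, so $s$ is unchanged. The difference of these logarithms for two values of $\epsilon$ is bounded, invariant and non-constant. It is therefore not harmonic, and the two solutions are distinct. ∎

## Exact correlation functions from large charge

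Call a global solution *regular* if there are constants $C,c>0$ such that, for all large $n$ and all couplings,

$$|R_n-n^2|\le Cn,\qquad R_{n+1}-R_n\ge cn .\tag{7}$$

**Theorem 3 (uniqueness).** *Two regular global solutions with*

$$\|R'_n-R_n\|=o(\sqrt n)\qquad(n\to\infty)$$

*are identical.*

The solutions are not assumed to be close at any finite $n$, or to have the same perturbation series.

The exponent can be understood by linearizing (2). This gives a Laplace-difference equation like those for integrated correlators in $\mathcal N=4$ theory [18]. At large $n$ it is a wave equation in the time $\log n$, and a mode with $B=\frac14+r^2$ contributes $n^{1/2\pm ir}$ to $R_n$. The difficulty is that the true equation is nonlinear, and that modes with $r>2n$ grow or decay exponentially instead of oscillating.

The proof uses two monotonicity ideas familiar from unique continuation: an energy identity and logarithmic convexity [19]. We derive the discrete versions that we need.

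**The difference equation.** Define

$$\rho_n=R'_n-R_n,\qquad v_n=\log\frac{R'_n}{R_n},\qquad M_n=\int_0^1R_n^{1-t}R_n'^{\,t}\,dt .$$

Subtracting the two copies of (2) gives the exact relations

$$\rho_n=M_nv_n,\qquad \Delta v_n=\rho_{n+1}-2\rho_n+\rho_{n-1}.\tag{8}$$

By (7), each solution obeys $R_{n+1}\ge(1+\varepsilon/n)R_n$ at large $n$, for some $\varepsilon>0$. Hence there is an $n_0$ such that, pointwise,

$$|M_n-n^2|\le Cn,\qquad M_{n+1}\ge\Big(1+\frac\varepsilon n\Big)M_n\qquad(n\ge n_0).\tag{9}$$

By (4), $\int\rho_n=n(s'-s)$. Since this is $o(\sqrt n)$, it vanishes. Using (3), define $U_n$ of zero average by

$$BU_n=-\rho_n ,$$

and set $W_n=U_{n+1}-U_n$ and $V_n=W_n-W_{n-1}$. Then (8) gives $V_n=v_n-\int v_n$.

Since $\|v_n\|=o(n^{-3/2})$, the series

$$w_n=-\sum_{m>n}v_m$$

converges in $L^2$, and $w_n-w_{n-1}=v_n$. The function $W_n-(w_n-\int w_n)$ is therefore independent of $n$. It equals $\lim U_n/n$, which is zero. Thus $W_n=w_n-\int w_n$, and

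$$\|U_n\|,\ \|BU_n\|=o(n^{1/2}),\qquad\|W_n\|=o(n^{-1/2}),\qquad\|V_n\|=o(n^{-3/2}).\tag{10}$$

Finally, $n^2v_n-\rho_n=(n^2-M_n)v_n$ has norm $o(n^{-1/2})$. Its zero-average and constant parts give

$$\|n^2V_n+BU_n\|=o(n^{-1/2}),\qquad \int v_n=o(n^{-5/2}).\tag{11}$$

In particular $\int w_n=o(n^{-3/2})$.

**Step 1: improved decay.** We show that

$$n\|w_n\|\to0,\qquad (U_n,BU_n)\to0 .\tag{12}$$

Consider

$$Q_n=n\|W_n\|^2-(U_n,W_n)+\frac1n(U_n,BU_{n+1}),$$

which tends to zero by (10). Again by (10), the increments of its three terms are, up to errors $o(n^{-2})$,

$$n\|W_n\|^2-(n-1)\|W_{n-1}\|^2\simeq\|W_n\|^2+2n(V_n,W_n),$$

$$(U_n,W_n)-(U_{n-1},W_{n-1})\simeq(U_n,V_n)+\|W_n\|^2,$$

$$\frac{(U_n,BU_{n+1})}{n}-\frac{(U_{n-1},BU_n)}{n-1}\simeq\frac2n(BU_n,W_n)-\frac1{n^2}(BU_n,U_n).$$

Combining them and using (10) and (11),

$$Q_n-Q_{n-1}=\Big(n^2V_n+BU_n,\ \frac{2W_n}{n}-\frac{U_n}{n^2}\Big)+o(n^{-2})=o(n^{-2}).$$

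Summing from infinity gives $nQ_n\to0$. On the other hand,

$$nQ_n=\big\|nW_n-\tfrac12U_n\big\|^2+\big(U_n,(B-\tfrac14)U_n\big)+(BU_n,W_n).$$

The last term tends to zero by (10). The first two are non-negative by (3), so each of them tends to zero.

The vanishing of the first term means that $U_{n+1}=(1+\frac1{2n})U_n+o(1/n)$ in $L^2$. Let $P_n=\prod_{m=1}^{n-1}(1+\frac1{2m})$, which is of order $\sqrt n$. The sequence $U_n/P_n$ has increments $o(n^{-3/2})$, and it tends to zero by (10). Hence $U_n/P_n=o(n^{-1/2})$, that is, $\|U_n\|\to0$.

It follows that $n\|W_n\|\to0$ and $(U_n,BU_n)\to0$. Together with $\int w_n=o(n^{-3/2})$, this proves (12).

**Step 2: a monotone energy.** Set

$$a_n=(U_n,BU_n),\qquad b_n=-(U_n,BU_{n+1}).$$

The Cauchy–Schwarz inequality for the form $B$ gives

$$b_n^2\le a_na_{n+1}.\tag{13}$$

We pair $M_nv_n=-BU_n$ with $w_n$ and with $w_{n-1}$. Their constant parts drop out, and we obtain

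$$\int M_nv_nw_n=a_n+b_n,\qquad\int M_nv_nw_{n-1}=-a_n-b_{n-1}.\tag{14}$$

Since $v_n=w_n-w_{n-1}$, the sum and the difference of these equations are

$$\int M_n(w_n^2-w_{n-1}^2)=b_n-b_{n-1},\qquad \int M_nv_n^2=2a_n+b_n+b_{n-1}.\tag{15}$$

Define $E_n=\int M_{n+1}w_n^2-b_n$. For $n\ge n_0$, the first identity in (15) and (9) give

$$E_{n+1}-E_n=\int(M_{n+2}-M_{n+1})\,w_{n+1}^2\ge0 .$$

By (12) and (13), $E_n\to0$. Therefore $E_n\le0$ for all $n\ge n_0$, and so

$$b_n\ge\int M_{n+1}w_n^2\ge\Big(1+\frac\varepsilon n\Big)\int M_nw_n^2\ge0 .\tag{16}$$

**Step 3: logarithmic convexity.** Let $n>n_0$. Apply the Cauchy–Schwarz inequality with weight $M_n$ to the first equation of (14). By (15) and (16),

$$\Big(1+\frac\varepsilon n\Big)(a_n+b_n)^2\le b_n\,(2a_n+b_n+b_{n-1}).$$

As $a_n,b_n\ge0$, this implies

$$\Big(1+\frac\varepsilon n\Big)a_n^2\le b_{n-1}b_n .\tag{17}$$

Suppose that $a_m>0$ for some $m>n_0$. By (17) and (13), $a_n$ and $b_n$ are then positive for all $n\ge m$. For $n>m$, the ratio $\kappa_n=b_n/a_n$ satisfies

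$$\kappa_n\ge\Big(1+\frac\varepsilon n\Big)\frac{a_n}{b_{n-1}}\ge\Big(1+\frac\varepsilon n\Big)\kappa_{n-1}.$$

Hence $\kappa_n\to\infty$. But (13) gives $a_{n+1}\ge\kappa_n^2a_n$, which contradicts $a_n\to0$.

So $a_n=0$ for all $n>n_0$. Then $U_n=0$, and $R'_n=R_n$ for these $n$. Equation (2) expresses $R_{n-1}$ in terms of $R_n$ and $R_{n+1}$, so the solutions agree for every $n$. ∎

**The boundary condition for SCQCD.** At fixed coupling, refs. [8,9] find

$$g_{2n}\propto(16y^2)^{-n}\,\Gamma(2n+\tfrac52),$$

up to an $n$-independent factor and exponentially small corrections. When $\lambda=n/(2\pi y)$ is held fixed instead, this expression is multiplied by $e^{F(\lambda)+O(1/n)}$. The function $F$ was computed from the one-loop determinant in [11]. In the form given in eq. (2.20) of [12],

$$F(\lambda)=\frac8{\pi^2}\sum_{k=1,3,5,\dots}\frac{K_0(t_k)+t_kK_1(t_k)}{k^2},\qquad t_k=4\pi k\sqrt\lambda .$$

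Taking the ratio of consecutive correlators, both regimes give

$$R_n=n(n+1)+n\,f\Big(\frac n{2\pi y}\Big)+r_n\tag{18}$$

with $r_n=O(1)$, where

$$f(\lambda)=\lambda F'(\lambda)=-\frac4{\pi^2}\sum_{k=1,3,5,\dots}\frac{t_k^2K_0(t_k)+t_kK_1(t_k)}{k^2}.\tag{19}$$

The value $f(0)=-\frac12$ reproduces the tree-level result. We need much less than a bounded remainder.

**Corollary.** *There is at most one global solution of the $tt^*$ equations of the form (18), (19) with $\sup_{\mathcal F}|r_n|=o(\sqrt n)$.*

*Proof.* The function $t^2K_0(t)+tK_1(t)$ is bounded on $(0,\infty)$. So is its image under $t\,\partial_t$, which equals $t^2K_0(t)-t^3K_1(t)$. Thus $f$ and $\lambda f'$ are bounded, and so is $\partial_n[nf(n/2\pi y)]=f+\lambda f'$.

Any such solution therefore has $R_n=n^2+O(n)$ and $R_{n+1}-R_n=2n+o(\sqrt n)$ uniformly, so it is regular. Two such solutions differ by $o(\sqrt n)$ in the supremum norm, hence also in $L^2$. Theorem 3 applies. ∎

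The prescribed terms in (18) do not depend on the $\theta$-angle and contain no instantons. Granted that SCQCD obeys this condition, the $tt^*$ equations and S-duality determine all its instanton corrections. The same argument shows that the tree-level $\mathcal N=4$ solution is the only global solution with $R_n=n(n+\frac12)+o(\sqrt n)$ uniformly.

## Predictions and checks

**Exact sum rules.** The Zamolodchikov area form is proportional to $R_1\,dx\,dy/y^2$, and $\hat C^2_{2\,2n\,\overline{2n+2}}=R_{n+1}/R_1$. Equation (4) with $s=2$ then gives, for SCQCD,

$$\frac{\int R_1\,\hat C^{\,2}_{2\,2n\,\overline{2n+2}}}{\int R_1}=\frac{(n+1)(n+2)}2 .\tag{20}$$

This result is non-perturbative and does not use (18). It is the analog of the Plücker formulae for the curve $\psi$. The input $s=2$ is a statement about the Kähler class, which was related to anomalies for class $\mathcal S$ theories in [20].

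The first three averages are $3$, $6$ and $10$, while the tree-level values are $10/3$, $7$ and $12$. In general the tree-level value $(n+1)(2n+3)/3$ exceeds (20). Each squared coefficient must therefore fall strictly below (20) somewhere on the conformal manifold.

**A check of uniformity.** Equations (4) and (18) require $\int r_n=-n\int f(n/2\pi y)$. The function $f$ decays exponentially in $\sqrt\lambda$, so changing variables from $y$ to $\lambda$ gives

$$\lim_{n\to\infty}n\int f\Big(\frac n{2\pi y}\Big)=6\int_0^\infty f(\lambda)\,d\lambda .$$

Using $\int_0^\infty(t^3K_0+t^2K_1)\,dt=6$ and $\sum_{k\ \rm odd}k^{-4}=\pi^4/96$, we find $\int_0^\infty f\,d\lambda=-\frac1{32}$. Hence

$$\int r_n\to\frac3{16}.$$

Independently, the fixed-coupling formula gives $R_n\simeq(n+\frac14)(n+\frac34)$, so that $r_n\to\frac3{16}$ at each point. The two values agree, as they must if $r_n$ is uniformly bounded. This test ties together the one-loop determinant, the anomaly coefficient in $\Gamma(2n+\frac52)$ and S-duality.

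**Sharpness.** The same change of variables shows that any solution as in the Corollary satisfies

$$\|R_n-n(n+1)\|^2=\big(6+o(1)\big)\,n\int_0^\infty f^2\,d\lambda .$$

Now $n(n+1)$ is itself a regular global solution. So if SCQCD obeys the boundary condition, $o(\sqrt n)$ cannot be replaced by $O(\sqrt n)$ in Theorem 3.

## Outlook

We have described all positive solutions of the $tt^*$ equations of $SU(2)$ SCQCD, and shown that weak-coupling data do not distinguish the gauge theory among them. Two orders of the large-charge expansion, imposed uniformly on the conformal manifold, leave at most one solution.

Several problems remain. Our proof gives uniqueness but no construction, and it would be useful to compute the instanton coefficients directly from (19). It is also natural to ask which functions $f$ admit a solution. Theorem 2 leaves open whether finitely many instanton sectors suffice when the area of the conformal manifold is prescribed as well. Finally, for $SU(N)$ the chain becomes matrix-valued, and an extension would need a non-abelian version of the convexity inequality (17).
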